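\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On phase portraits of planar differential systems\\ with a polynomial Euler multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq3$ we construct a planar system of degree $n$ with a polynomial first integral which is not topologically equivalent to any polynomial Hamiltonian system of degree at most $n$. This answers a question of Garc\'{\i}a, Llibre and P\'erez del R\'{\i}o. For large $n$ the system can be chosen so that an equivalent Hamiltonian system must have degree at least $2n/\sqrt3-O(\sqrt n)$.
\end{abstract}

\section{Introduction}
Consider a real polynomial differential system
\begin{equation}\label{sys}
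\frac{dx}{dt}=A(x,y)\qquad\mbox{and}\qquad\frac{dy}{dt}=B(x,y)
\end{equation}
of degree $n=\max(\deg A,\deg B)$, and the one-form
\[
\omega=P\,dx+Q\,dy\,,\qquad P=B\,,\quad Q=-A\,.
\]
Euler \cite{eul} produced integrable equations by choosing a first integral $f$ and a multiplier $L$ in the relation
\begin{equation}\label{euler}
L\omega=df\,.
\end{equation}
We study the case where $f$ and $L$ are polynomials. The choice $L=1$, $f=H$ gives the Hamiltonian systems
\begin{equation}\label{ham}
\dot x=-H_y\,,\qquad \dot y=H_x\,,\qquad H\in\mathbb R[x,y]\,.
\end{equation}

Tsiganov \cite{ts} recently used (\ref{euler}) as a linear system for the coefficients of $\omega$ and $f$. He obtained homogeneous quadratic and cubic systems with integrals of fifth order, the cubic ones with $L=x$. Quadratic systems with a polynomial integral are completely classified \cite{cglpr,alv}; see also the earlier paper \cite{lz}. Systems of any degree whose integral has prescribed factors are discussed in \cite{ggp}, and an algorithm deciding the existence of a rational integral is given in \cite{hlz}.

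These results do not tell us whether a nonconstant multiplier gives any new dynamics. Garc\'{\i}a, Llibre and P\'erez del R\'{\i}o \cite{glp} proved that for $n\leq2$ it does not: every phase portrait of a system of degree $n$ with a polynomial first integral is realized by a Hamiltonian system of degree $n$. They asked whether this is true for all $n$. To our knowledge the question has remained open for every $n\geq3$.

We call two systems \emph{equivalent} if a homeomorphism of $\mathbb R^2$ maps the orbits of one onto the orbits of the other. It need not preserve time or orientation, and it need not extend to the Poincar\'e disc. Our negative results therefore hold for the stricter notions of equivalence too.

\begin{theorem}\label{t1}
For every $n\geq3$ there is a system (\ref{sys}) of degree $n$, with coprime $A,B$ and a polynomial first integral, which is not equivalent to any system (\ref{ham}) of degree at most $n$. For $n=3$ one can take $L=x$ and $\deg f=5$.
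\end{theorem}

So the answer to the question of \cite{glp} is positive exactly when $n\leq2$. Adding a constant to the degree of the Hamiltonian does not help.

\begin{theorem}\label{t2}
As $n\to\infty$, the systems in Theorem \ref{t1} can be chosen so that the degree $m$ of any equivalent system (\ref{ham}) satisfies
\[
m\geq\frac{2}{\sqrt3}\,n-O(\sqrt n)\,.
\]
\end{theorem}

Both proofs compare the number of singular points with the behaviour of orbits near infinity. A second, independent obstruction is visible in a bounded part of the plane.

\begin{theorem}\label{t3}
For every $n\geq4$ there are a system (\ref{sys}) of degree $n$, with coprime $A,B$ and a polynomial first integral, and a bounded open disc $U$ with the following property. No homeomorphism of $U$ onto an open set $U'\subset\mathbb R^2$ maps the orbits in $U$ onto the orbits in $U'$ of a system (\ref{ham}) of degree at most $n$.
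\end{theorem}

\section{A few examples with non-Hamiltonian portraits}
Singular points of a differential system always mean zeros of the vector field in $\mathbb R^2$. We denote their number by $\sigma$.

A \emph{hyperbolic sector at infinity}, or simply a \emph{sector}, is a closed set $\Sigma\subset\mathbb R^2$ homeomorphic to $[0,1]\times[0,\infty)$ such that
\begin{itemize}
\item[(a)] its two unbounded sides are half-orbits;
\item[(b)] the orbit of every interior point reaches the base $[0,1]\times\{0\}$ in both directions of time without leaving $\Sigma$.
\end{itemize}
When we count sectors, we require their interiors to be pairwise disjoint. An equivalence preserves $\sigma$ and maps sectors to sectors.

We use one classical consequence of the genus formula. If a reduced complex projective plane curve has degree $e$ and $s$ irreducible components, then the $\delta$-invariants of its singular points satisfy
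\begin{equation}\label{genus}
\sum_p\delta_p\leq\frac{(e-1)(e-2)}2+s-1=\frac{e(e-1)}2-(e-s)\,.
\end{equation}
Here $\delta_p\geq1$, and $\delta_p\geq3$ at a point of multiplicity at least three. Two smooth branches give $\delta_p=1$ only if they are transversal.

\subsection{Hamiltonian equations}
A Hamiltonian system with sectors cannot have many singular points. The method of the next proof, which follows $H$ along the branches of the polar curve $H_y=0$, is standard in the theory of singularities at infinity. See \cite{ha,gp} for complex polynomials and related bounds on the total Milnor number, and \cite{tz,cp} for the splitting of real level curves at infinity. We need a real version which counts sectors and allows $H_x$ and $H_y$ to have a common factor.

\begin{proposition}\label{p-ham}
Let a system (\ref{ham}) of degree $m$ have finitely many singular points and at least $2k-1$ sectors, where $k\geq1$. Then
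\begin{equation}\label{main}
\sigma<m^2-k(m+1)\,.
\end{equation}
\end{proposition}

\begin{proof}
After a rotation we may assume that $H$ contains the monomial $y^{m+1}$ and that the singular points have distinct abscissae. Take $R$ so large that all singular points and the bases of the given sectors lie in $|x|<R$. Increasing $R$, we may assume that the part of the real curve $H_y=0$ in $|x|\geq R$ is a finite disjoint union of graphs of smooth algebraic functions $y(x)$, each defined on $x\geq R$ or on $x\leq-R$. On each graph
\begin{equation}\label{der}
\frac{d}{dx}H\bigl(x,y(x)\bigr)=H_x\bigl(x,y(x)\bigr)\neq0\,,
\end{equation}
so $H$ is strictly monotone along it.

We claim that the interior of each sector $\Sigma$ contains the tail of one of these graphs. By (b), $|H|$ is bounded on $\Sigma$ by its maximum on the base. Since $H$ contains $y^{m+1}$, it follows that $y=O(1+|x|)$ on $\Sigma$. Hence $|x|$ is unbounded on $\Sigma$. Take an interior point with large $|x|$ and the arc of its orbit with both ends on the base. The maximum of $|x|$ on this arc is attained inside $\Sigma$, at a point where $\dot x=-H_y=0$. Thus one of the graphs meets the interior of $\Sigma$ in an unbounded set. This graph misses the base, and it meets each side at most once because $H$ is constant on a side. The claim follows.

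Different sectors give different graphs. After a rotation by $\pi$, if necessary, we therefore have $k$ distinct graphs over $x\geq R$ along which $H$ is bounded. The Puiseux series at infinity of a bounded algebraic function contains no positive powers of $x$. By (\ref{der}), on these $k$ graphs
\begin{equation}\label{small}
H_x\bigl(x,y(x)\bigr)=o(1/x)\,,\qquad x\to+\infty\,.
\end{equation}

Write $H_y=FG$, where $G$ collects, with their multiplicities, the irreducible factors of $H_y$ in $\mathbb R[x,y]$ which divide $H_x$. Put $b=\deg F$, so that $\deg G=m-b$. All real zeros of $G$ are singular points of the system. They are therefore isolated, and so they are singular points of the reduced curve $G=0$. By (\ref{genus}) there are at most $m(m-b)$ of them. Moreover, our $k$ graphs lie on $F=0$.

The polynomial $F$ contains $y^b$, so its complex roots $y_1(x),\ldots,y_b(x)$ are $O(x)$. Since $F$ and $H_x$ are coprime, their resultant
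\[
\rho(x)=\mathrm{const}\cdot\prod_{i=1}^bH_x\bigl(x,y_i(x)\bigr)
\]
is a nonzero polynomial. It vanishes at the abscissa of every singular point on $F=0$. Each factor is $O(x^m)$, and $k$ of the factors satisfy (\ref{small}). Hence $\deg\rho<m(b-k)-k$, and
\[
\sigma<m(b-k)-k+m(m-b)=m^2-k(m+1)\,.\qedhere
\]
\end{proof}

In particular, if a Hamiltonian system of degree at most $n$ has a sector and finitely many singular points, then
\begin{equation}\label{one}
\sigma\leq n^2-n-2\,.
\end{equation}
For a general equation (\ref{euler}) the estimate (\ref{small}) applies to $LP$ rather than to $P$. The multiplier can then account for all the decay, and our examples exploit this.

\subsection{A cubic equation with an integral of fifth order}
We recognize sectors by the following criterion.

\begin{lemma}\label{l-sec}
Let $\Sigma\subset\mathbb R^2$ be a closed set homeomorphic to $[0,1]\times[0,\infty)$ which satisfies (a) and contains no singular point. Suppose that a polynomial first integral $f$ has no zeros inside $\Sigma$ and tends to zero at infinity in $\Sigma$. Then $\Sigma$ is a sector.
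\end{lemma}

\begin{proof}
The orbit of an interior point $p$ can leave $\Sigma$ only through the base. If one of its halves never reaches the base, it stays in the compact set $\Sigma\cap\{f=f(p)\}$. By the Poincar\'e--Bendixson theorem $\Sigma$ then contains a closed orbit. The disc bounded by this orbit lies in $\Sigma$ and contains a singular point, a contradiction.
\end{proof}

Let us substitute
\[
L=x\,,\qquad f=x^2w\,,\qquad w=xy^2+4y+\frac53\,x-\frac15\,x^3
\]
into (\ref{euler}). We obtain the cubic system
\begin{equation}\label{cubic}
\left\{
\begin{array}{l}
\dot x=-2x(xy+2)\,,\\
\dot y=3xy^2-x^3+5x+8y\,.
\end{array}
\right.
\end{equation}
On the line $x=0$ we have $\dot y=8y$, and on the hyperbola $xy=-2$ we have
\[
\dot y=-\frac{(x^2-1)(x^2-4)}{x}\,.
\]
So the right-hand sides are coprime, and there are exactly five singular points:
\[
(0,0)\,,\qquad\pm(1,-2)\,,\qquad\pm(2,-1)\,.
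\]

For fixed $y\leq-5$ we have $w_x>0$ on $0\leq x\leq1$. Also $w=4y<0$ at $x=0$, while $w=5x/3-x^3/5>0$ at $x=4/|y|$. Hence $w$ has a unique zero $x=\chi(y)$ in $(0,4/|y|)$. Put
\[
\Sigma=\{\,y\leq-5\,,\ 0\leq x\leq\chi(y)\,\}\,.
\]
This set contains no singular point, and its sides lie on the invariant curves $x=0$ and $w=0$. Inside it
\[
0<|f|\leq\frac{16}{y^2}\cdot4|y|=\frac{64}{|y|}\,.
\]
By Lemma \ref{l-sec}, $\Sigma$ is a sector. By (\ref{one}), an equivalent Hamiltonian system of degree at most three could have only four singular points. This proves Theorem \ref{t1} for $n=3$.

\subsection{Construction of equations of arbitrary degree}
The remaining examples have the classical Darboux form, see for instance \cite{ggp}:
\begin{equation}\label{darb}
f=g^aw\,,\qquad L=g^{a-1}\,,\qquad\omega=a\,w\,dg+g\,dw\,,
\end{equation}
where $g,w$ are real polynomials and $a$ is a positive integer.

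\begin{lemma}\label{l-darb}
Suppose that $gw$ is squarefree, and that $w$ has a factor $\mu$ of degree one whose linear part is a simple factor of the highest homogeneous part of $f$. Then $\omega$ has degree $\deg(gw)-1$ and coprime coefficients. Its zeros on the curve $gw=0$ are exactly the singular points of this curve.
\end{lemma}

\begin{proof}
The last statement is immediate from (\ref{darb}). By Euler's identity for homogeneous functions, the highest part of $xP+yQ$ is $\deg f$ times that of $gw$. This gives the degree.

Let $D$ be a common irreducible complex factor of $P$ and $Q$. Then $df=0$ on $D=0$, so $D^2$ divides $f-c$ for some constant $c$. Hence the linear part of $\mu$ does not divide the highest part of $D$, and the curve $D=0$ meets the line $\mu=0$ at a point of $\mathbb C^2$. Thus $c=0$, and $D$ divides $gw$. But $\omega$ has only finitely many zeros on $gw=0$, a contradiction.
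\end{proof}

Fix positive integers $j,t,r$. Take real polynomials $\ell_0,\ldots,\ell_j,\mu_1,\ldots,\mu_r$ of degree one, such that no two of the corresponding lines are parallel and no three have a common point. Put
\begin{equation}\label{fam}
g=\ell_1\cdots\ell_j\,,\qquad\varphi=\ell_0\,g\,,\qquad
w=\mu_1\cdots\mu_r\prod_{\nu=1}^t(\varphi-\nu\varepsilon)\,,\qquad f=g^{r+1}w\,.
\end{equation}
We choose $\varepsilon>0$ so that, for $\nu=1,\ldots,t$,
\begin{itemize}
\item[(i)] $\nu\varepsilon$ is a regular value of $\varphi$ on $\mathbb C^2$;
\item[(ii)] each line $\mu_i=0$ meets the curve $\varphi=\nu\varepsilon$ in $j+1$ distinct real points;
\item[(iii)] no two lines $\mu_i=0$ meet on this curve.
\end{itemize}
Every sufficiently small $\varepsilon$ will do. Indeed, $\varphi$ has finitely many critical values, it has $j+1$ simple real zeros on each line $\mu_i=0$, and it does not vanish where two of these lines meet.

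\begin{proposition}\label{p-fam}
The system defined by (\ref{darb}) and (\ref{fam}) has coprime right-hand sides of degree
\[
n=\tau+j+r-1\,,\qquad\mbox{where}\qquad\tau=t(j+1)\,.
\]
It has at least $2jt$ sectors. If the real curve $Z=\{gw=0\}$ has $\kappa$ connected components, then
\begin{equation}\label{count}
\sigma\geq n^2-\tau(\tau+2j-1)+\kappa-1\,.
\end{equation}
\end{proposition}

\begin{proof}
The first statement follows from Lemma \ref{l-darb} with $\mu=\mu_1$. In particular, $\sigma$ is finite.

The curves $\varphi=\nu\varepsilon$ are smooth, and they are disjoint from each other and from $g=0$. Hence the only singularities of $Z$ are
\[
V=\frac{(j+r)(j+r-1)}2+r\tau
\]
transversal double points, and these are singular points of the system. Each curve $\varphi=\nu\varepsilon$ meets the line at infinity transversally in $j+1$ real points, so $Z$ has $2(n+1)$ ends. By Euler's formula for plane graphs, $\mathbb R^2\setminus Z$ has $V-(n+1)+\kappa$ bounded components. Each contains an extremum of $f$, at which $L\neq0$ and hence $\omega=0$. Therefore
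\[
\sigma\geq2V-(n+1)+\kappa\,.
\]
Substituting $r=n+1-\tau-j$ gives (\ref{count}).

To find the sectors, fix $i\in\{1,\ldots,j\}$ and use the affine coordinates $\xi=\ell_0$, $\eta=\ell_i$. Consider the two half-strips
\[
|\eta|\leq1\,,\qquad\pm\xi\geq R\,.
\]
For large $R$ the $2j$ half-strips obtained in this way are pairwise disjoint. They contain no singular points and miss the lines $\mu_1\cdots\mu_r=0$. In each of them $\varphi=0$ at $\eta=0$, and
\[
\partial_\eta\varphi=c\,\xi^j+O(|\xi|^{j-1})\,,\qquad c\neq0\,,
\]
because no other line is parallel to $\ell_i=0$. So, for large $R$, the function $\varphi$ takes each value in $[0,t\varepsilon]$ exactly once on each cross-section $\xi=\mathrm{const}$. The inequalities
\[
(\nu-1)\varepsilon\leq\varphi\leq\nu\varepsilon\,,\qquad\nu=1,\ldots,t\,,
\]
then cut out $t$ closed sets homeomorphic to $[0,1]\times[0,\infty)$. Their interiors are disjoint, and their sides lie on the invariant curve $Z$. Since $g=\varphi/\xi$, on each of these sets
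\[
f=\frac{\mu_1\cdots\mu_r}{\xi^{r+1}}\;\varphi^{r+1}\prod_{\nu=1}^t(\varphi-\nu\varepsilon)=O(1/|\xi|)\,,
\]
and $f\neq0$ in the interior. By Lemma \ref{l-sec} all these $2jt$ sets are sectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for $n\geq4$]
Take $j=t=1$, $r=n-2$, $\ell_0=y$, $\ell_1=x$, $\varepsilon=1$ and
\begin{equation}\label{expl}
f=x^{n-1}(xy-1)\prod_{i=1}^{n-2}(x+i^2y-3i)\,,\qquad L=x^{n-2}\,.
\end{equation}
The first two factors are modelled on Broughton's polynomial \cite{br}.

The lines $\mu_i=x+i^2y-3i=0$ and the two axes are pairwise nonparallel. They are tangent to the projective conic $xy=9/4$, so no three are concurrent. The line $\mu_i=0$ meets $xy=1$ at the two points with $x=i(3\pm\sqrt5)/2>0$. At the intersection of $\mu_i=0$ and $\mu_l=0$ we have $xy=9il/(i+l)^2$. This differs from $1$, because $i^2-7il+l^2=0$ has no solutions in positive integers. Thus (i)--(iii) hold.

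The branch of $xy=1$ in $x<0$ meets no other part of $Z$, so $\kappa\geq2$. By Proposition \ref{p-fam} the system has degree $n$, it has a sector, and
\[
\sigma\geq n^2-5>n^2-n-2\,.
\]
By (\ref{one}) it is not equivalent to a Hamiltonian system of degree at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For large $n$ put
\[
j=t=\Bigl\lfloor\sqrt{n/\sqrt3}\,\Bigr\rfloor\,,\qquad r=n+1-j^2-2j\geq1\,,\qquad k=j^2\,.
\]
Both $k$ and $\tau$ are equal to $n/\sqrt3+O(\sqrt n)$. By Proposition \ref{p-fam} the system has degree $n$, it has at least $2k$ sectors, and
\[
\sigma\geq\frac23\,n^2-O(n^{3/2})\,.
\]
If it is equivalent to a Hamiltonian system of degree $m$, then (\ref{main}) gives $m^2-km>\sigma$. Consequently
\[
m>\frac k2+\sqrt{\sigma+\frac{k^2}4}\geq\frac{n}{2\sqrt3}+\frac{\sqrt3\,n}{2}-O(\sqrt n)=\frac{2n}{\sqrt3}-O(\sqrt n)\,.\qedhere
\]
\end{proof}

\subsection{Equations with an obstruction in a bounded region}
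The logarithm of a product of positive affine functions is concave. Under a suitable condition this remains true after one quadratic factor is added.

\begin{lemma}\label{l-conc}
Let $T$ be a closed triangle with sides on the lines $\ell_i=0$, $i=1,2,3$. Let $q$ be a quadratic polynomial which is positive on $T$ and strictly concave in the direction of each side. Then the Hessian of $\log|q\,\ell_1\ell_2\ell_3|$ is negative definite inside $T$.
\end{lemma}

\begin{proof}
Fix an interior point $p$ and write
\[
\frac{q(p+v)}{q(p)}=1+u_0(v)-S(v)\,,\qquad\frac{\ell_i(p+v)}{\ell_i(p)}=1+u_i(v)\,,
\]
where $u_0,\ldots,u_3$ are linear forms and $S$ is a quadratic form. The Hessian form at $p$ is
\[
-(2S+E+u_0^2)\,,\qquad E=u_1^2+u_2^2+u_3^2\,.
\]
The form $E$ is positive definite, so we are done if $S$ is positive semidefinite. Otherwise $S$ is indefinite, since it is positive in the directions of the sides. We can then choose linear coordinates $v=(\xi,\eta)$ in which
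\[
S=\xi^2-\eta^2\,,\qquad E=E_1\xi^2+E_2\eta^2\,.
\]
Let $u_i=\alpha_i\xi+\beta_i\eta$. The $i$-th side has direction $(\beta_i,-\alpha_i)$, so $\beta_i^2>\alpha_i^2$ for $i=1,2,3$. Hence $E_2>E_1$.

On the axis $\eta=0$ the polynomial $q$ is proportional to $1+\alpha_0\xi-\xi^2$. Its roots $\xi_-<0<\xi_+$ have product $-1$. Since $q>0$ on $T$, the axis leaves $T$ at points $s_\pm$ with $\xi_-<s_-<0<s_+<\xi_+$. So two of the numbers $\alpha_1,\alpha_2,\alpha_3$ are $-1/s_-$ and $-1/s_+$, and
\[
E_2>E_1\geq s_-^{-2}+s_+^{-2}>\xi_-^{-2}+\xi_+^{-2}\geq2\,.
\]
Thus $2S+E=(E_1+2)\xi^2+(E_2-2)\eta^2$ is positive definite.
\end{proof}

The conclusion can fail if $q$ is replaced by a high power $q^a$, and Euler's construction allows this replacement without raising the degree of the system. Put
\[
q=1-x^2+y^2\,,\qquad\ell_1=1+4y\,,\qquad\ell_2=2-4y+3x\,,\qquad\ell_3=2-4y-3x\,.
\]
The three lines bound the triangle $T$ with vertices $(0,1/2)$ and $(\pm1,-1/4)$. The origin lies inside $T$, and $q>0$ on $T$.

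For $n>4$ add lines $\ell_4,\ldots,\ell_{n-1}$ which miss $T$ and have slopes in $(-1,1)$. Choose them generically, so that no two of the $n-1$ lines are parallel, no three are concurrent, and no two meet on $q=0$. Each of the $n-1$ lines crosses each branch of the hyperbola $q=0$ once, transversally. By Lemma \ref{l-darb}, the data
\begin{equation}\label{bounded}
f=q^a\,\ell_1\cdots\ell_{n-1}\,,\qquad L=q^{a-1}
\end{equation}
define a system of degree $n$ with coprime right-hand sides.

The function $\log q$ has a nondegenerate saddle at the origin. By the implicit function theorem, for large $a$ the function
\[
a^{-1}\log|f|=\log q+a^{-1}\log|\ell_1\cdots\ell_{n-1}|
\]
has a saddle nearby. Since $|f|$ also has a maximum inside $T$, the system has at least two singular points inside $T$. For $n=4$ it suffices to take $a=13$: the origin is then a critical point of $\log|f|$ with Hessian $\mathrm{diag}(-2a-9/2,\;2a-24)$.

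\begin{proof}[Proof of Theorem \ref{t3}]
Take the system (\ref{bounded}) with large $a$. Let $U$ be a disc centred at the origin which contains all the crossings of the curve $f=0$, and hence contains $T$. The part $Z$ of this curve in $U$ consists of $n+1$ arcs: segments $\lambda_1,\ldots,\lambda_{n-1}$ of the lines and arcs $\gamma_\pm$ of the two branches of the hyperbola. Any two of them cross exactly once, except the pair $\gamma_\pm$. The number of crossings is
\[
V=\frac{n(n+1)}2-1\,,
\]
and they are the only singular points of the system on $Z$.

Suppose that a homeomorphism $h:U\to U'$ maps orbits onto orbits of (\ref{ham}), where $\deg H\leq n+1$. Since $Z$ is a connected union of finitely many orbits, we may assume that $H=0$ on $h(Z)$.

We first show that $H$ factorizes. Let $C$ be the reduced complex projective curve defined by $H$, with degree $e$ and $s$ components. Four real arcs of $C$ issue from the image of each crossing, so these $V$ points are singular on $C$. By (\ref{genus}), $e=n+1$ and $s\geq n$. Hence $H$ is squarefree, and $C$ consists of lines and at most one smooth conic. If there is a conic, then $\sum\delta_p\leq V$. If not, then $\sum\delta_p\leq V+1$, which excludes three concurrent lines. In both cases exactly two components pass through each of the $V$ points, and they are transversal.

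A homeomorphism preserves pairs of opposite half-branches at a crossing. All other points of $h(Z)$ are regular points of $H$. Therefore each of the $n+1$ arcs is mapped into a single component of $C$, and crossing arcs are mapped into different components. These components have infinitely many real points, so they are real.

Only $h(\gamma_+)$ and $h(\gamma_-)$ can share a component, and for $s=n$ they must. A shared component meets each of $n-1\geq3$ other components in two points, so it is the conic. For $s=n+1$ the two arcs thus lie on different lines. In either case
\[
H=q'\,\ell'_1\cdots\ell'_{n-1}\,,
\]
where $\ell'_i$ is a real polynomial of degree one vanishing on $h(\lambda_i)$, and $q'$ is a real quadratic polynomial vanishing on $h(\gamma_\pm)$.

The set $T'=h(T)$ is the triangle with sides on the lines $\ell'_i=0$, $i=1,2,3$. On each of these lines $q'$ has exactly the two zeros $h(\lambda_i\cap\gamma_\pm)$, and the side of $T'$ lies strictly between them. So $q'$ has a constant sign on the boundary of $T'$, which we may take to be positive. Then $q'$ is strictly concave in the direction of each side, and hence it is positive on all of $T'$. A line $\ell'_l=0$ with $l\geq4$ meets the three lines only at the points $h(\lambda_l\cap\lambda_i)\notin T'$, so it misses $T'$.

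By Lemma \ref{l-conc} and the concavity of $\log|\ell'_l|$, the function $\log|H|$ is strictly concave inside $T'$. Thus $H$ has at most one critical point there, whereas our system has at least two singular points inside $T$. This contradiction completes the proof.
\end{proof}

\section{Conclusion}
In every degree $n\geq3$, Euler's relation $L\omega=df$ with polynomial $L$ and $f$ gives phase portraits which do not occur for $L=1$. By \cite{glp} this does not happen in lower degrees. The system (\ref{cubic}) is minimal in two further respects: its multiplier is linear, and a cubic system with coprime right-hand sides and an integral of degree less than five is itself Hamiltonian. It differs from the cubic systems of \cite{ts} only by terms of lower order.

Theorem \ref{t2} gives only a lower bound for the degree of a Hamiltonian realization. We have not proved an upper bound, and we do not know whether the constant $2/\sqrt3$ is optimal. We also do not know whether Theorem \ref{t3} holds for $n=3$.

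\end{document}
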